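\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
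\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{SW}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The $\PGL_r$--$\SL_r$ correspondence without deformations]{Mochizuki's formula for twisted sheaves and the $\PGL_r$--$\SL_r$ correspondence without deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective surface with $h^{2,0}(X)>0$, let $r\geq 2$, and let $w\in H^2(X,\mu_r)$ be a class admitting an integral lift. We express all descendent integrals on the moduli spaces of rank $r$ twisted sheaves with Stiefel-Whitney class $w$ in terms of Seiberg-Witten invariants and Hilbert schemes of points of $X$. The answer is Mochizuki's formula, evaluated at a lift of $w$ which need not be algebraic.

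It follows that the virtual $\PGL_r$--$\SL_r$ correspondence of van Bree, Gholampour, Jiang, and Kool only requires an isometry of cohomology in place of a deformation of $X$. Their Noether-Lefschetz condition and their assumptions on $r$, on the polarization, and on $H_1(X,\ZZ)$ are not needed. As an application, we identify $\PGL_r$ invariants for non-trivial Brauer classes with $\SL_r$ invariants of the same surface, under congruence conditions on $w$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{\texorpdfstring{$\SL_r$}{SLr} invariants}

Let $X$ be a smooth connected complex projective surface with $p_g:=h^{2,0}(X)>0$. An element $v=(r,\xi,c_2)$ of the topological $K$-group $K(X)$ is determined by its rank and Chern classes. Put
\[
\Delta(v):=2rc_2-(r-1)\xi^2,\qquad \vd(v):=\Delta(v)-(r^2-1)\chi(\cO_X).
\]
Suppose first that $\xi$ is algebraic, and let $M$ be the moduli space of Gieseker stable sheaves of class $v$ with fixed determinant. In the absence of strictly semistable sheaves, $M$ is projective and has a virtual class of dimension $\vd(v)$. An \emph{insertion} is a polynomial $\sP$ in the classes
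\[
c_j(T_M^{\vir}),\qquad \tau_k(\gamma):=\pi_{M*}\big(\pi_X^*\gamma\cdot\ch_k(\cE\otimes\det(\cE)^{-1/r})\big),\quad \gamma\in H^*(X,\QQ),
\]
where $\cE$ is the universal sheaf. We call $\sP$ \emph{even} if all the $\gamma$ have even degree. The numbers $\int_{[M]^{\vir}}\sP$ are the $\SL_r$ invariants. Donaldson invariants, virtual Euler characteristics, and virtual elliptic genera all come from even insertions.

The Hilbert scheme $\Hilb_a$ of curves of class $a\in H^2(X,\ZZ)$ has a virtual class of dimension $a(a-K_X)/2$. We write $\SW(a)$ for its degree, and call $a$ \emph{basic} if $\SW(a)\neq0$. There are finitely many basic classes, and the $\SW(a)$ are the Seiberg-Witten invariants of $X$ \cite{DKO,CK}.

We recall Mochizuki's expression for the $\SL_r$ invariants; the symbols $e^a$, $\sR$, $\Eu$ are explained at the end of the introduction. Take basic classes $a_1,\dots,a_{r-1}$, put $a_r:=\xi-\sum_{i<r}a_i$, and take $n_1,\dots,n_r\geq0$ with $\sum n_i=c_2-\sum_{i<j}a_ia_j$. Let $\cI_j$ be the universal ideal sheaf of $X^{[n_j]}$. With variables $t_1,\dots,t_{r-1}$ and $t_r:=0$, set
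\[
s_j:=-t_j+\sum_{i<j}\frac{t_i}{r-i},\qquad E_j:=\cI_j\,e^{a_j+s_j},\qquad \chi_i:=\sum_{j\geq i}\big(\chi(e^{a_j})-n_j\big).
\]
Summing over all these choices, define
\begin{equation}\label{eq:M}
\begin{split}
\sM(v;\sP):={}&(-1)^{r-1}r\sum_{\boldsymbol a,\boldsymbol n}\ \prod_{i<r}\SW(a_i)\int_{\prod_jX^{[n_j]}}\Res_{t_1=0}\cdots\Res_{t_{r-1}=0}\ \sP\Big(\sum_jE_j\Big)\\
&\cdot\prod_{i<r}t_i^{\chi_i-1}c_{n_i}\big(\cO(a_i)^{[n_i]}\big)\prod_{i<j}\Eu\big(\sR(E_i-e^{s_i},E_j)+\sR(E_j,E_i)\big).
\end{split}
\end{equation}
For $b_1(X)=0$, Mochizuki computes the $\SL_r$ invariants by this expression, after twisting $v$ by a large power of the polarization; see \cite[Thm.~7.5.2]{Moc} and \cite[Sect.~2]{GK}. In rank 2, Kool-Manschot-Thomas \cite{KMT} recently gave a new proof, which weakens the positivity assumptions and allows $b_1(X)>0$. In all these results $\xi$ is algebraic. However, \eqref{eq:M} only involves Chern characters, so it is defined for every $v\in K(X)$ of positive rank. In rank 2 this observation goes back to G\"ottsche-Nakajima-Yoshioka \cite{GNY2}.

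\subsection{\texorpdfstring{$\PGL_r$}{PGLr} invariants}

Now let $\xi\in H^2(X,\ZZ)$ be arbitrary, with reduction $w\in H^2(X,\mu_r)$. Moduli of $\PGL_r$-bundles with Stiefel-Whitney class $w$ are compactified by twisted sheaves \cite{Yos,Lie1}. The moduli space $M$ of stable twisted sheaves of class $v$ with fixed determinant again has a virtual class of dimension $\vd(v)$ \cite{JK}. When there are no strictly semistable sheaves, we write
\[
\psi_v(\sP):=\int_{[M]^{\vir}}\sP.
\]
In Section \ref{sec:inv} we show that this number does not depend on the stability condition, and we extend its definition to all $v$ by using framed sheaves. For a sequence of insertions $\sP=\{\sP_d\}_{d\geq 0}$, the generating function
\[
\sZ^{\PGL_r,\sP}_{X,w}(q):=\sum_{c_2\in\ZZ}q^{\frac{\vd(v)}{2r}}\,\psi_v(\sP_{\vd(v)})
\]
is independent of the lift $\xi$. When $\xi=c_1$ is algebraic, it is the generating function $\sZ^{\SL_r,\sP}_{X,c_1}(q)$ of the $\SL_r$ invariants.

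If the Brauer class of $w$ has order $r$, then a twisted sheaf has no sections, and a torsion free twisted sheaf of rank $r$ has no non-zero subsheaves of smaller rank. The wall-crossing behind \eqref{eq:M} is then unavailable. Van Bree-Gholampour-Jiang-Kool \cite{BGJK} approach these invariants by deforming $X$, as Yoshioka did for K3 and abelian surfaces \cite{Yos}. They assume that
\begin{itemize}
\item $H_1(X,\ZZ)=0$, $r$ is prime, and $\gcd(r,wH)=1$ for the polarization $H$;
\item $X$ is the fibre over $0$ of a polarized family over a smooth base $B$, such that contracting the Kodaira-Spencer map with some class in $H^{1,1}(X)$ gives a surjection $T_{B,0}\to H^2(X,\cO_X)$.
\end{itemize}
Their main result \cite[Thm.~1.2]{BGJK} says that $\sZ^{\PGL_r,\sP}_{X,w}$ is then an $\SL_r$ generating function of a nearby fibre. The second condition cannot hold if $h^1(T_X)<p_g$. This excludes, for instance, rigid surfaces and products of two curves of genus at least 5.

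\subsection{Main results}

We compute the $\PGL_r$ invariants on $X$ itself, with none of these assumptions.

\begin{theorem}\label{thm:main1}
Let $X$ be a smooth projective surface with $p_g>0$, and let $v=(r,\xi,c_2)\in K(X)$ be any class of rank $r\geq2$. Let $H$ be ample and let $\eta\in H^2(X,\ZZ)$ satisfy
\begin{equation}\label{eq:eta}
\eta H>0,\qquad 0<\eta^2H^2<(\eta H)^2.
\end{equation}
Then for all $m\gg0$ and all insertions $\sP$, we have
\[
\psi_v(\sP)=\sM(v\,e^{m\eta};\sP).
\]
\end{theorem}

Classes $\eta$ satisfying \eqref{eq:eta} always exist (Section \ref{sec:main}), and the twist by $e^{m\eta}$ only replaces $\xi$ by another lift of $w$. The right hand side does not see the Hodge structure of $X$, and this gives the correspondence. In the next statement we view $\SW$ as a function on $H^2(X,\QQ)$ by summing over torsion. We extend an isometry of $H^2$ to even cohomology, and thus to even insertions, by $1\mapsto1$ and $\mathrm{pt}\mapsto\mathrm{pt}$.

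\begin{theorem}\label{thm:main2}
Let $X,X'$ be smooth projective surfaces with $p_g>0$, and let $\varphi:H^2(X,\QQ)\to H^2(X',\QQ)$ be an isometry preserving the canonical class and the function $\SW$. Suppose $\varphi(\xi)=\xi'$ for integral classes $\xi,\xi'$, and let $w,w'$ be their reductions modulo any $r\geq2$. Then, for all even insertions,
\[
\sZ^{\PGL_r,\sP}_{X,w}(q)=\sZ^{\PGL_r,\varphi\sP}_{X',w'}(q).
\]
In particular, if $w'$ has an algebraic lift $c_1$, then $\sZ^{\PGL_r,\sP}_{X,w}(q)=\sZ^{\SL_r,\varphi\sP}_{X',c_1}(q)$.
\end{theorem}

Taking for $\varphi$ the parallel transport in a smooth family recovers the identities of \cite[Thms.~1.1, 1.2]{BGJK} for $p_g>0$. For $p_g=0$ every $\xi$ is algebraic, so there is no twist to remove. Two questions are not addressed here. We do not evaluate \eqref{eq:M} in closed form. We also do not treat classes $w$ without an integral lift, which exist only if $H_1(X,\ZZ)$ has $r$-torsion; see \cite{BW} for Enriques surfaces.

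The idea of the proof is as follows. We first write $\psi_v$ as an integral over the space of injections $G\hookrightarrow E$, for a suitable twisted bundle $G$ of rank $r$. The cokernels are supported on curves, so this space only depends on the restriction of $G$ to a family of curves. On such a family with Stein base, the Brauer class is analytically trivial and \emph{every} class in $H^2(X,\ZZ)$ comes from a holomorphic line bundle. This allows us to replace $G$ by a sum of line bundles which exist on $X$ only topologically, and to apply torus localization. A residue calculation then gives \eqref{eq:M}.

Several ingredients are borrowed. The calculus of Section \ref{sec:calc} is a concrete form of Joyce's vertex algebra \cite{Joy}. The definition of invariants by framed sheaves, and the comparison of two framings, follow \cite{Moc,Joy}. Section \ref{sec:stable} is inspired by the description of stability through Kronecker modules \cite{AK}. Comparing Quot schemes by Euler classes and localizing for a split bundle is a technique of Marian-Oprea \cite{MO}.

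\subsection{Consequences}

Theorem \ref{thm:main2} is already of interest for $X'=X$. Suppose $H_1(X,\ZZ)$ is torsion free. Let $\Lambda\subset H^2(X,\ZZ)$ be the smallest primitive sublattice containing $K_X$ and the basic classes. Note that $(r-1)w^2:=(r-1)\xi^2$ is well defined modulo $2r$.

\begin{corollary}\label{cor:same}
Suppose $p_g>0$ and $H_1(X,\ZZ)$ is torsion free. Let $w,w'\in H^2(X,\mu_r)$ be such that $w-w'$ has order $r$, and
\[
wx\equiv w'x \bmod r\ \text{ for all }x\in\Lambda,\qquad (r-1)w^2\equiv(r-1)w'^2\bmod 2r.
\]
Then $\sZ^{\PGL_r,\sP}_{X,w}(q)=\sZ^{\PGL_r,\sP}_{X,w'}(q)$ for all even insertions. If $w'$ has an algebraic lift $c_1$, then
\[
\sZ^{\PGL_r,\sP}_{X,w}(q)=\sZ^{\SL_r,\sP}_{X,c_1}(q).
\]
\end{corollary}

The condition on the order holds if $r$ is prime and $w\neq w'$. It also holds if the Brauer class of $w$ has order $r$ and $w'$ is algebraic.

For prime $r$, a class $w$ with non-trivial Brauer class contributes to the $\mathrm{SU}(r)/\mu_r$ Vafa-Witten partition function through its generating function of virtual Euler characteristics \cite{JK}. Suppose $X$ is minimal of general type, so that its basic classes are $0$ and $K_X$, and suppose $r$ does not divide $K_X$. By Corollary \ref{cor:same}, this contribution depends on $w$ only through $wK_X \bmod r$ and $(r-1)w^2\bmod 2r$. In \cite{BGJK}, this dependence is derived from a conjecture of G\"ottsche-Kool-Laarakker \cite{GKL}, under the assumptions listed above.

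\medskip
\noindent\textbf{Notation and conventions.} We fix a very ample divisor $H$ and put $\mu(u):=c_1(u)H/\rk u$. We have $K_XH\geq0$. For a basic class $a$, both $a$ and $K_X-a$ are effective \cite{DKO,CK}, so $0\leq aH\leq K_XH$. The topological line bundle with first Chern class $\ell$ is denoted by $e^\ell$, and $e^z$ is a character of weight $z$. For classes $\cE,\mathcal F$ on $X\times T$, we write $\sR(\cE,\mathcal F)$ for the class on $T$ with Chern character $\int_X\ch(\cE)^\vee\ch(\mathcal F)\,\mathrm{td}_X$. Its rank is the Euler pairing $\chi(\cE,\mathcal F)$. For a class $A$ of rank $n\in\ZZ$, we put $\Eu(Ae^z):=\sum_{j\geq0}c_j(A)z^{n-j}$, and we extend this multiplicatively.

Our moduli spaces are truncations of derived stacks. When these are quasi-smooth, the truncation carries a perfect obstruction theory \cite{STV}. We use the following facts about virtual classes of quasi-projective schemes $Z$.
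\begin{itemize}
\item Siebert's formula $[Z]^{\vir}=\{c(T^{\vir}_Z)^{-1}\cap c_F(Z)\}_{\rk T_Z^{\vir}}$, where $c_F$ is Fulton's canonical class \cite[Thm.~4.6]{Sie}.
\item The virtual torus localization formula \cite{GP}.
\item The virtual class vanishes if the obstruction sheaf surjects onto $\cO_Z$ \cite{KL}.
\item The virtual class of the derived zero locus of a section of a vector bundle $V$ pushes forward to $c_{\mathrm{top}}(V)\cap[Z]^{\vir}$ \cite{KKP}.
\end{itemize}

\section{Moduli of twisted sheaves}

\subsection{Twisted sheaves}\label{sec:tw}

Fix $v=(r,\xi,c_2)$ with $r\geq2$. Let $\mathcal G\to X$ be the $\mu_r$-gerbe associated to $w$. Topologically, it is the gerbe of $r$th roots of $e^{-\xi}$. A \emph{twisted sheaf} is a coherent sheaf of weight one on $\mathcal G$ \cite{Lie1}. Dividing by the tautological root assigns to a twisted sheaf $E$ a class $[E]\in K(X)$; on Chern characters, this is the twist by the $B$-field $\xi/r$. Slopes and Chern characters always refer to $[E]$, also in families. If $\rk E=r$, then $\det E$ is a line bundle on $X$ and $c_1[E]=c_1(\det E)+\xi$.

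By the period-index theorem, there is a twisted vector bundle of rank $r$ \cite{dJ}, \cite[Cor.~4.2.2.4]{Lie2}. For any twisted bundle $G\neq 0$, the functor $E\mapsto G^\vee\otimes E$ identifies twisted sheaves with modules over the Azumaya algebra $\mathcal A=\mathcal{E}nd(G^\vee)$.

A polarization $A$ and a twisted bundle $G_0$ of rank $r$ define Gieseker stability by means of the polynomials $\chi(G_0,E(mA))/\rk E$ \cite{Yos}. This notion only depends on $A$ and $\det G_0$. Let $M^{A,G_0}(v)$ be the moduli space of stable twisted sheaves of class $v$ with trivial determinant. For $\det G_0\cong\cO_X$, these are the spaces which define the $\PGL_r$ invariants in \cite{BGJK}. For $\xi$ algebraic and $c_1[G_0]=0$, they are the usual Gieseker moduli spaces with fixed determinant. Replacing $\xi$ by $\xi+rx$ multiplies all classes $[E]$ by $e^x$, and changes neither the moduli spaces nor the insertions.

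\subsection{Framing bundles}

Put $c:=K_XH+H^2$. A twisted bundle $G$ of rank $r$ is \emph{$c$-stable} if all its torsion free quotients of rank $1,\dots,r-1$ have slope larger than $\mu(G)+c$. Such bundles are obtained from elementary transformations, as in \cite[Sect.~5.2]{HL}.

\begin{lemma}\label{lem:G}
There is a constant $\Delta_r$, depending only on $X,H,r$, with the following property. Let $\cO(\beta)$ be a line bundle and let $u\in K(X)$ satisfy $\rk u=r$, $c_1(u)=\xi-\beta$, and $\Delta(u)\geq\Delta_r$. Then there is a $c$-stable twisted bundle $G$ with $[G]=u$ and $\det G\cong\cO(-\beta)$.
\end{lemma}

\begin{proof}
Tensoring with line bundles preserves $c$-stability and $\Delta$, and the groups $H^2(X,\mu_r)$ and $\Pic(X)/r\Pic(X)$ are finite. So we may fix $\xi$, and we may fix $\cO(\beta)$ up to $r$th powers. Choose a twisted bundle $G_1$ of rank $r$, and a smooth connected curve $C\in|\det G_1\otimes\cO(\beta+rdH)|$ with $d$ so large that
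\[
\mu_{\max}(G_1)-\frac{CH}{r-1}<\mu_0-rc,\qquad\text{where }\ \mu_0:=\mu(G_1)-\frac{CH}{r}.
\]
By Tsen's theorem, $C$ carries twisted line bundles $N$. For $\deg N\gg0$ a general map $G_1\to N$ is surjective. Its kernel $G$ is locally free of slope $\mu_0$ and determinant $\cO(-\beta-rdH)$. As $c_2[G]-\deg N$ is constant, all large values of $c_2$ occur.

By Grothendieck's lemma, the saturated subsheaves $0\neq F\subsetneq G_1$ with $\mu(F)\geq\mu_0-rc$ form a bounded family, say of dimension $n$. For such an $F$, choose $n+1$ points of $C$ at which $F$ is a subbundle. For $\deg N\gg0$, a map $G_1\to N$ can be prescribed arbitrarily at any $n+1$ points of $C$. Vanishing on $F$ is therefore a condition of codimension at least $n+1$, and a general map vanishes on no member of the family.

Every saturated subsheaf of $G$ of rank $1,\dots,r-1$ has the form $F\cap G$ with $F\subset G_1$ saturated. If $F\to N$ is zero, then $\mu(F)<\mu_0-rc$ by the above. Otherwise $\mu(F\cap G)=\mu(F)-CH/\rk F<\mu_0-rc$. In both cases, the quotient of $G$ has slope larger than $\mu_0+c$.
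\end{proof}

\begin{definition}
A twisted bundle $G$ of rank $r$ is \emph{admissible} for $v$ if it is $c$-stable, $\mu(v)>\mu(G)+c$, and $\chi(G,v)>0$.
\end{definition}

If $G$ is $c$-stable and $A$ is ample, then $G(-mA)$ is admissible for $m\gg0$. If $G$ is admissible, then so is $G(-H)$, because
\[
\chi(G(-H),v)-\chi(G,v)=r^2\big(\mu(v)-\mu(G)+\tfrac12(H^2-K_XH)\big)>0.
\]

\subsection{Moduli spaces of framed sheaves}\label{sec:framed}

To \emph{fix the determinant} on a derived stack of sheaves means to pull back the derived determinant map \cite{STV} to the classical substack $B\mathbb G_m$ of the derived Picard stack defined by a given line bundle. The derivative of the determinant is the trace. Let $\mathfrak T$ be the derived stack of torsion free twisted sheaves of class $v$ with determinant fixed to be $\cO_X$. Its tangent complex is $\cO[1]\oplus R\Hom(E,E)_0[1]$.

For a twisted bundle $W$, let $\mathfrak T(W)$ be the total space of $R\Hom(W,E)$ over $\mathfrak T$. It parametrizes maps $W\to E$, and it is quasi-smooth wherever $\Ext^2(W,E)=0$. Let $\cP(W)\subset\mathfrak T(W)$ be the open substack of generically surjective maps.

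\begin{lemma}\label{lem:P}
The truncation of $\cP(W)$ is a projective scheme. If $W=\bigoplus G_i$ is a sum of admissible bundles whose slopes differ by at most $H^2$, then $\cP(W)$ is quasi-smooth.
\end{lemma}

\begin{proof}
View $W$ as an $\mathcal A$-module. Generically surjective $\cO_X$-linear maps from $W$ to torsion free sheaves $E$ with given Hilbert polynomial have a projective fine moduli space; this is the space of stable pairs for large stability parameter \cite{Lin}. Over it, the functors $\Hom(\mathcal A\otimes E,E)$ and $\Hom(\mathcal A\otimes W,E)$ are linear schemes. The map from the first to the second is fibrewise injective, hence a closed immersion. So the map $\mathcal A\otimes W\to W\to E$ extends to $\mathcal A\otimes E$ precisely over a closed subscheme. The extension is unique, and for the same reason it is an $\mathcal A$-module structure. Fixing class and determinant is a further closed condition.

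For the second claim, let $E''$ be the last Harder-Narasimhan factor of $E$ for slope stability. If $E''=E$, then $\mu(E'')>\mu(G_i)+c$ by admissibility. Otherwise some $G_i\to E''$ has non-zero image of rank less than $r$, and $c$-stability gives the same inequality for this $i$. Hence $\mu_{\min}(E)>\mu(G_j)+K_XH$ for all $j$. Since $G_j$ is slope stable, $\Ext^2(G_j,E)=\Hom(E,G_j\otimes K_X)^*=0$.
\end{proof}

\section{Invariants of moduli of twisted sheaves}\label{sec:inv}

\subsection{Residue calculus}\label{sec:calc}

Let $\DD$ be the free graded-commutative $\QQ$-algebra on symbols $\ch_1(\mathrm{pt})$ and $\ch_k(\gamma)$, where $k\geq2$, $\gamma$ runs through a homogeneous basis of $H^*(X,\QQ)$, and $2k+\deg\gamma>4$. By slant product, a class $\cE$ on $X\times T$ defines a homomorphism $\DD\to H^*(T,\QQ)$, $F\mapsto F(\cE)$. If $c_1(\cE)$ has no component in $H^1(X)\otimes H^1(T)$, as is the case for fixed determinant, then $\ch(\cE)$ is determined by this homomorphism and the class $u\in K(X)$ of the fibres. Given $u$, we write $\EE$ for the universal such class, with coefficients in $\DD$.

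If $\rk u>0$, put $h:=\ch_1(\mathrm{pt})/\rk u$. The substitution $\EE\mapsto\EE e^z$ sends $h$ to $h+z$, so $\DD=\DD_0[h]$, where $\DD_0$ is the invariant subalgebra. It is generated by the $\tau_k(\gamma)$ and contains all insertions.

A \emph{state} consists of a class $u\in K(X)$, a \emph{framing} $U\in K(X)$, and a linear form on $\DD$ vanishing in large degrees. The state $\one_U$ has class $0$, framing $U$, and linear form $F\mapsto F(0)$. We also use formal sums of states with the same framing and different classes. Identities are then meant class by class, and they will only involve finite sums. The product of states $A_i$ with framings $U_i$ is
\begin{multline*}
\big\langle A_1(t_1)\cdots A_k(t_k)\big\rangle(F)\\
:=(A_1\otimes\dots\otimes A_k)\Big(F\big(\textstyle\sum_i\EE_ie^{t_i}\big)\displaystyle\prod_{i\neq j}\Eu\big(\sR(\EE_i-U_i,\EE_j)e^{t_j-t_i}\big)\Big).
\end{multline*}
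This is a rational function with poles only along $t_i=t_j$. A sum of products is \emph{regular} if it is a polynomial for each $F$. Its value at $t=0$ is then a state, whose class and framing are the sums of those of the factors.

Expand a product in powers of $t_1^{-1}$. Each coefficient is obtained by applying $\langle A_2(t_2)\cdots A_k(t_k)\rangle$ to an element of $\DD[t_2,\dots,t_k]$. If this partial product, or a sum of such, is regular with value $B$ at $0$, we may therefore put $t_2=\dots=t_k=0$. The result is $\langle A_1(t_1)B(0)\rangle$.

Let $\psi$ be a linear form on $\DD_0$ vanishing in large degrees. We view it as a state with framing $0$ by putting $h=0$. Define
\[
[\psi,A]:=\Res_{z=0}\big\langle\psi(z)A(0)\big\rangle.
\]
More generally, let $[\psi,\langle A_1(t_1)\cdots A_k(t_k)\rangle]$ be the coefficient of $z^{-1}$ in the expansion of $\langle\psi(z)A_1(t_1)\cdots A_k(t_k)\rangle$ at $z=\infty$. Summing the residues at $z=t_i$ gives
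\begin{equation}\label{eq:leib}
\big[\psi,\langle A_1(t_1)\cdots A_k(t_k)\rangle\big]=\sum_i\big\langle A_1(t_1)\cdots[\psi,A_i](t_i)\cdots A_k(t_k)\big\rangle.
\end{equation}
By the previous paragraph, if the product of the $A_i$ is regular with value $B$ at $0$, then \eqref{eq:leib} is regular with value $[\psi,B]$.

We have $[\psi,\one_U]=\psi\circ\rho_U$, where $\rho_U(F)$ is the coefficient of $z^{-1}$ in $F(\EE e^z)/\Eu(\sR(U,\EE)e^z)$. This coefficient is unchanged by translating $z$, so $\rho_U(F)\in\DD_0$. Comparing leading terms shows that, for $\sP\in\DD_0$,
\begin{equation}\label{eq:monic}
\rho_U(f\sP)=\sP\quad\text{if $f\in\DD_0[h]$ is monic of degree $\chi(U,u)-1$.}
\end{equation}

\begin{lemma}\label{lem:two}
Let $A,B$ be states of the same class $u$ of positive rank, with framings $U,U'$ such that $\chi(U,u)>0$ and $\chi(U',u)>0$. Suppose that
\[
\Phi_t:=\big\langle A(t)\one_{U'}(0)\big\rangle+\big\langle\one_U(t)B(0)\big\rangle
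\]
is regular. Then there is a unique $\psi$ with $A=[\psi,\one_U]$ and $B=[\psi,\one_{U'}]$. Moreover, $\Phi_0=[\psi,\one_{U+U'}]$.
\end{lemma}

\begin{proof}
Put $n:=\chi(U,u)$ and $\psi(\sP):=A(h^{n-1}\sP)$. For $F\in\DD$, the expression
\[
\Phi_t\big((h-t)^{n-1}F\big)=A\Big(\frac{h^{n-1}F(\EE e^t)}{\Eu(\sR(U',\EE)e^t)}\Big)+B\Big(\frac{(h-t)^{n-1}F}{\Eu(\sR(U,\EE)e^{-t})}\Big)
\]
is a polynomial in $t$. Its coefficient of $t^{-1}$ is $\psi(\rho_{U'}F)-B(F)$. Hence $B=[\psi,\one_{U'}]$. By \eqref{eq:monic} we get $\psi(\sP)=B(h^{\chi(U',u)-1}\sP)$, which also proves uniqueness. The hypothesis is symmetric in $A$ and $B$, as one sees by translating by $-t$. So $A=[\psi,\one_U]$. By \eqref{eq:leib}, $\Phi_t=[\psi,\langle\one_U(t)\one_{U'}(0)\rangle]$, which gives the last claim.
\end{proof}

\subsection{Invariants from framed sheaves}

When $\cP(W)$ is quasi-smooth, let $\phi_W$ be the state of class $v$ and framing $[W]$ given by $F\mapsto\int_{[\cP(W)]^{\vir}}F(\cE)$.

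\begin{proposition}\label{prop:psi}
There is a unique linear form $\psi_v$ on $\DD_0$ such that $\phi_{W}=[\psi_v,\one_{W}]$ whenever $W=G^{\oplus b}$ with $G$ admissible and $b\geq1$. In particular,
\[
\psi_v(\sP)=\int_{[\cP(G)]^{\vir}}h^{\chi(G,v)-1}\,\sP .
\]
\end{proposition}

\begin{proof}
Let $W=\bigoplus_{i=1}^bG_i$ be as in Lemma \ref{lem:P}, and let a torus scale the summands. A fixed point of $\cP(W)$ is a sum of generically surjective maps $G_i\to E_i$. Since $\Ext^2(W,E)=0$, the obstruction sheaf surjects onto $\Ext^2(E,E)_0$. The fixed part of the latter is the kernel of
\[
\textstyle\sum_i\mathrm{tr}:\bigoplus_i\Ext^2(E_i,E_i)\to H^2(X,\cO_X).
\]
If two of the $E_i$ are non-zero, then the trace on one of them maps this kernel onto $H^2(X,\cO_X)\neq0$. Such fixed loci have vanishing virtual class. The remaining fixed loci are the $\cP(G_i)$, with virtual normal bundles $\sum_{j\neq i}\sR(G_j,\cE)e^{t_i-t_j}$. Therefore
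\begin{equation}\label{eq:locW}
\sum_i\big\langle\one_{G_1}(t_1)\cdots\phi_{G_i}(t_i)\cdots\one_{G_b}(t_b)\big\rangle
\end{equation}
is regular, with value $\phi_W$ at $0$.

For $b=2$, Lemma \ref{lem:two} shows that $\phi_G=[\psi^G,\one_G]$ for a unique $\psi^G$, and that $\psi^G=\psi^{G'}$ if $|\mu(G)-\mu(G')|\leq H^2$. Twisting repeatedly by $\cO(-H)$ connects any two admissible bundles by such steps, so $\psi_v:=\psi^G$ is independent of $G$. The claim for $G^{\oplus b}$ follows from \eqref{eq:locW} and \eqref{eq:leib}.
\end{proof}

We take this as the definition of $\psi_v$ for all $v$ of rank at least 2. For $v=(1,\xi,n)$, we put $\psi_v(\sP):=\int_{X^{[n]}}\sP(\cI e^\xi)$. The form $\psi_v$ is concentrated in complex degree $\vd(v)$, so it vanishes if $\vd(v)<0$. By construction, $\psi_{ve^x}(\sP)=\psi_v(\sP)$ for all $x\in H^2(X,\ZZ)$.

\subsection{Comparison with stable sheaves}\label{sec:stable}

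The definition agrees with the one in the introduction.

\begin{proposition}\label{prop:stable}
Let $M=M^{A,G_0}(v)$, and suppose there are no strictly semistable sheaves of class $v$ with trivial determinant. Then $\psi_v(\sP)=\int_{[M]^{\vir}}\sP$ for all $\sP\in\DD_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:G} we may assume that $G_0$ is $c$-stable. Put $p_F(m):=\chi(G_0,F(mA))$, $p:=p_v$, and $G:=G_0(-m_0A)$. For $m_0\gg0$, the bundle $G$ is admissible and every torsion free $E$ of class $v$ satisfies the following.
\begin{enumerate}
\item[(i)] If $E$ is stable, then it is generated by $G$, we have $\Ext^{>0}(G,E)=0$, and $\hom(G,F)/\rk F<p(m_0)/r$ for all $F\subset E$ with $0<\rk F<r$.
\item[(ii)] If $E$ is not semistable, then its last Harder-Narasimhan factor $E''$ satisfies $\hom(G,E'')/\rk E''<p(m_0)/r$.
\end{enumerate}
This is \cite[Thm.~4.4.1]{HL} and its proof. The argument applies to twisted sheaves, since the instability of a semistable $\mathcal A$-module as an $\cO_X$-module is uniformly bounded \cite[Sect.~3]{Sim}. Indeed, the Le Potier-Simpson estimate gives the inequalities when the slope of $F$ or $E''$ lies below a fixed constant. The remaining saturated $F$ and the remaining $E''$ form bounded families, on which $\hom=\chi$.

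The torsion free sheaves of class $v$ which are generically generated by $G$ have $\mu_{\min}$ bounded below. Together with their last Harder-Narasimhan factors, they form a bounded family $\mathcal B$. The pairs $(F,\Gamma)$ with $F\in\mathcal B$ and $0\neq\Gamma\subset\Hom(G,F)$ are parametrized by a scheme of finite type, say of dimension $d$. Let $F_\Gamma$ be the image of $G\otimes\Gamma\to F$. Put $G':=G_0(-m_1A)$, with $m_1$ so large that the following hold for all $(F,\Gamma)$:
\begin{itemize}
\item $\Ext^{>0}(G',F)=\Ext^{>0}(G',F_\Gamma)=0$;
\item $\Gamma\otimes\Hom(G',G)\to\Hom(G',F_\Gamma)$ is surjective;
\item if $\dim\Gamma/\rk F_\Gamma<p(m_0)/r$, then $p(m_0)\,p_{F_\Gamma}(m_1)>p(m_1)\dim\Gamma$.
\end{itemize}
For $k\gg0$, put $a:=kp(m_0)$, $b:=kp(m_1)+1$, $W:=G^{\oplus b}$, and let $\kappa:G'^{\oplus a}\to W$ be a general map. We claim that
\begin{equation}\label{eq:kron}
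F\in\mathcal B,\quad 0\neq f:W\to F,\quad f\kappa=0\quad\Longrightarrow\quad\frac{\dim\Gamma}{\rk F_\Gamma}\geq\frac{p(m_0)}r,
\end{equation}
where $\Gamma$ is the span of the components of $f$. The pairs $(F,f)$ with given $\dim\Gamma$ and $p_{F_\Gamma}$ depend on at most $d+b\dim\Gamma$ parameters, and each of them imposes $a\,p_{F_\Gamma}(m_1)$ independent linear conditions on $\kappa$. If the inequality in \eqref{eq:kron} fails, the second number exceeds the first by at least $k-\dim\Gamma-d>0$. This proves the claim.

Let $\mathbb P\subset\mathfrak T(W)$ be the open substack where $E$ is stable and $f\neq0$. It is an \'etale locally trivial projective bundle over $M$, and its virtual class is the pull-back of $[M]^{\vir}$. On both $\mathbb P$ and $\cP(W)$, the map $f\kappa$ is a section of the vector bundle $\Hom(G'^{\oplus a},E)$. By \eqref{eq:kron} and (i), its zeros in $\mathbb P$ lie in $\cP(W)$. By \eqref{eq:kron} applied to $W\to E''$, and (ii), its zeros in $\cP(W)$ lie in $\mathbb P$. So the two derived zero loci coincide, and
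\[
\int_{[\mathbb P]^{\vir}}g\,\sP=\phi_W(g\,\sP),\qquad g:=c_{ap(m_1)}\big(\sR(G'^{\oplus a},\EE)\big)\,h^{p(m_0)-1}.
\]
The element $g$ is homogeneous and monic in $h$ of degree $bp(m_0)-1=\chi(W,v)-1$. This is the fibre dimension of $\mathbb P\to M$, and $h$ restricts to the hyperplane class on the fibres. So the left hand side is $\int_{[M]^{\vir}}\sP$. The right hand side is $\psi_v(\sP)$, by Proposition \ref{prop:psi} and \eqref{eq:monic}.
\end{proof}

\section{Twisted sheaves on families of curves}\label{sec:curves}

\subsection{Topological line bundles on curves}

Let $\beta\in H^2(X,\ZZ)$ be algebraic. We treat two cases together, with fixed and with varying determinant.
\begin{enumerate}
\item[(F)] The class $\beta-K_X$ is ample. We choose a line bundle $\cO(\beta)$, and put $B:=|\cO(\beta)|$ and $C_0:=0$.
\item[(V)] We choose a curve $C_0$ such that $\beta+C_0-K_X$ is ample, and put $B:=\Hilb_{\beta+C_0}$.
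\end{enumerate}
By Kodaira vanishing, $B$ is smooth and projective. Let $\mathbf B$ be its derived enhancement, which parametrizes line bundles with a non-zero section. In case (F) we fix the line bundle as in Section \ref{sec:framed}, so that $\mathbf B=B$. We write $\cC_T\subset X\times T$ for the universal curve over a base $T\to\mathbf B$.

\begin{definition}
A \emph{test family} is a smooth morphism $\mathbf S\to\mathbf B$ with quasi-projective truncation $S$, together with a \emph{continuous} section $\sigma:B\to S$. A twisted or untwisted vector bundle $V$ on $\cC_{\mathbf S}$ has \emph{type} $u\in K(X)$ if $\sigma^*\ch(V)\in H^*(\cC_B,\QQ)$ is the pull-back of $\ch(u)$.
\end{definition}

\begin{lemma}\label{lem:test}
For any $\ell_1,\dots,\ell_k\in H^2(X,\ZZ)$, there is a test family with twisted line bundles $\cL_1,\dots,\cL_k$ of types $e^{\ell_1},\dots,e^{\ell_k}$. In case (F), $S$ can be chosen affine.
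\end{lemma}

\begin{proof}
By taking fibre products, it suffices to treat one class $\ell$. Jouanolou's trick gives an affine space bundle $B'\to B$ with $B'$ affine. It has a continuous section $\sigma_0$. Let $Y$ be the analytic space $\cC_{B'}$. Since $B'$ is Stein and $Y\to B'$ is proper with fibres of dimension one, we have $H^2(Y,\cO_Y)=0$. By the exponential sequence, there is a holomorphic line bundle $\mathcal N$ on $Y$ with $c_1(\mathcal N)=r\ell-\xi$. The gerbe of $r$th roots of $\mathcal N$ has the same class in $H^2(Y,\mu_r)$ as $\mathcal G|_Y$. Its tautological root is therefore a holomorphic twisted line bundle $\cL'$ on $Y$, with $\ch(\cL')=e^\ell$.

Fix a twisted bundle $G\neq0$ on $X$, and a relatively compact Stein neighbourhood $B''\subset B'$ of $\sigma_0(B)$. For suitable $m$ and $n$, the sheaf $G^\vee\otimes\cL'(mH)$ has no $H^1$ on the fibres over $B''$, and $\cL'$ is a quotient of $G(-mH)^{\oplus n}$ over $B''$.

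The stack of twisted line bundles $\cL$ on the fibres of $\cC_{\mathbf B}\to\mathbf B$ is smooth over $\mathbf B$, because the fibres are curves. Consider the open substack where $\cL$ has the same Hilbert polynomial as $\cL'$ and $H^1(G^\vee\otimes\cL(mH))=0$. Over it, the surjections $G(-mH)^{\oplus n}\to\cL$ form an open subset $\mathbf S$ of a vector bundle. So $\mathbf S\to\mathbf B$ is smooth. Its truncation $S$ is open in a relative Quot scheme of $\mathcal A$-modules, which is closed in an ordinary relative Quot scheme. The analytification of a Quot scheme represents the analytic Quot functor \cite[Sect.~5]{Sim}. Hence $\cL'$ is pulled back along a holomorphic map $B''\to S$, and we let $\sigma$ be its composition with $\sigma_0$.

For the last claim, apply Jouanolou's trick to $S$ and lift $\sigma$.
\end{proof}

Although $\sigma$ is not algebraic, it can be used to compute virtual integrals.

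\begin{lemma}\label{lem:sigma}
Let $Z$ be a scheme, projective over an open subset of $B$, and let $Q_i$ be untwisted sheaves on $\cC_Z$, flat over $Z$. Put $Z_S:=Z\times_BS$, and denote the maps to $B$ and $S$ by $f$. Let $U_j$ be bundles on $\cC_S$ of types $u_j$. For a polynomial $\Phi$ in the K\"unneth components of the classes $\ch(Q_i\otimes U_j)$ on $X\times Z_S$, let $\Phi^\sigma$ be the same polynomial in the components of the classes $\ch(Q_i)\ch(u_j)$ on $X\times Z$. Suppose $Z_S$ has a perfect obstruction theory with virtual tangent class $T_{S/B}+\Theta$, where $\ch(\Theta)$ is such a polynomial. Then, over the given open subset,
\[
\sigma^*f_*\big(\Phi\cap[Z_S]^{\vir}\big)=f_*\Big(\Phi^\sigma\cap\big\{c(\Theta^\sigma)^{-1}\cap c_F(Z)\big\}_{\rk\Theta^\sigma}\Big).
\]
\end{lemma}

Here we identify Borel-Moore homology and cohomology on smooth varieties. The coefficients of $\Phi$ may depend on the components of degree zero, which are locally constant. In particular, we can restrict to sheaves with given numerical classes.

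\begin{proof}
The class $c_F(Z_S)$ is $c(T_{S/B})$ times the flat pull-back of $c_F(Z)$. Write $c_F(Z)$ as a combination of push-forwards of smooth varieties $T$ which are projective over $Z$. By Siebert's formula, it suffices to prove $\sigma^*f_*\Phi=f_*\Phi^\sigma$ for the Gysin maps of $T_S$ and $T$, and for all $\Phi$. Let $\sigma_T:T\to T_S$ be the induced section. Embed $T$ in $B\times\mathbb P^n$. The Thom class of $T_S\subset S\times\mathbb P^n$ is pulled back from that of $T$, so $\sigma^*f_*=f_*\sigma_T^*$.

It remains to see that $\sigma_T^*\ch(Q_i\otimes U_j)=\ch(Q_i)\ch(u_j)$. After tensoring with the dual of a twisted bundle on $X$, we may assume $U_j$ is untwisted. We work in the cohomology of $X\times T_S$ with supports in $\cC_{T_S}$, which is a module over $H^*(\cC_{T_S})$. By the module property of the Riemann-Roch transformation \cite{BFM}, the localized Chern characters satisfy
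\[
\ch^{\mathrm{loc}}(Q_i\otimes U_j)=\ch^{\mathrm{loc}}(Q_i)\cdot\ch(U_j).
\]
The first factor is pulled back from $X\times T$. Pulling back along $\sigma_T$ and forgetting supports gives the result.
\end{proof}

\subsection{Obstruction theory}

Let $\mathfrak Q$ be the derived stack of twisted sheaves $Q$ on $X$ which are pure of dimension one (or zero) and have $c_1(Q)=\beta$. In case (F), we fix the determinant to be $\cO(\beta)$. A family of such sheaves is locally the cone of a square matrix, whose determinant defines a relative divisor $\Div Q$. Moreover, $Q$ is the push-forward of a sheaf on $\Div Q$. Both statements hold for derived families as well. Indeed, they are pulled back from the smooth stack of perfect complexes of rank $0$ and amplitude $[-1,0]$, where they concern the cokernel of the generic square matrix. We obtain a map $\mathfrak Q\to\mathbf B$, $Q\mapsto\Div Q+C_0$.

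Let $V$ be a twisted bundle on $\cC_{\mathbf S}$, for some test family. On $\mathfrak Q\times_{\mathbf B}\mathbf S$ we have the perfect complex
\[
\cH(Q,V):=R\Gamma(Q\otimes V^\vee\otimes K_X)^\vee[-1]
\]
of amplitude $[0,1]$. By Serre duality, its fibre over a curve $C$ is $R\Hom_C(Q,V(C))$. Let $\cQ(V)$ be the open subset of its total space where $Q\to V(C)$ is injective. The truncation of $\cQ(V)$ is the closed subscheme of the relative Quot scheme of $V(\cC_S)$ where the subsheaf $Q$ satisfies $\Div Q+C_0=C$. Hence, for fixed $[Q]$, it is projective over $S$. Its virtual tangent class is
\begin{equation}\label{eq:tan}
T_{S/B}-\sR(Q,Q)+\cH(Q,V)+\epsilon,
\end{equation}
where $\epsilon=\chi(\cO_X)-1$ in case (F) and $\epsilon=0$ in case (V).

If $V$ is the restriction of a bundle $G$ on $X$, then $\cH(Q,V)=R\Hom_X(Q,G)[1]$. A map $Q\to G(C)|_C$ corresponds to the pull-back $0\to G\to E\to Q\to0$ of the extension $0\to G\to G(C)\to G(C)|_C\to0$, and it is injective if and only if $E$ is torsion free. So in this case, $\cQ(V)$ is the base change to $S$ of a space of generic isomorphisms $G\to E$.

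In case (V), the stack $\mathfrak Q$ is quasi-smooth, and so is $\cQ(V)$. In case (F), they are quasi-smooth wherever $\mathrm{tr}:\Ext^2(Q,Q)\to H^2(X,\cO_X)$ is surjective. By duality, this means that no non-zero holomorphic 2-form annihilates $Q$. This holds in two situations.
\begin{itemize}
\item It holds on all of $\cQ(V)$ if $\beta H>\rk(V)\,K_XH$. Indeed, at the generic points of its support, $Q\subset V(C)$ is generated by $\rk V$ elements. So if a canonical divisor $D$ annihilates $Q$, then $\Div Q\leq\rk(V)D$.
\item For arbitrary $V$, it holds over the open subset $B^\circ\subset B$ of curves whose support is not contained in a canonical divisor.
\end{itemize}
Each canonical divisor supports finitely many curves in $B$. Therefore
\begin{equation}\label{eq:bad}
\dim(B\setminus B^\circ)\leq p_g-1.
\end{equation}

\subsection{Localization}

Let $L$ be a topological line bundle. For each basic class $a$ and each $n\geq0$, consider the state with framing $L$, class $Le^a-n[\cO_{\mathrm{pt}}]$, and linear form
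\[
F\mapsto\SW(a)\int_{X^{[n]}}c_n\big(\cO(a)^{[n]}\big)\,F(\cI Le^a).
\]
Let $\sS_L$ be the sum of these states. From now on, $\psi$ denotes the sum of the $\psi_u$ over all classes $u$ of positive rank.

We call an algebraic class $\beta$ \emph{$k$-positive} if $\beta H>kc$, and $\beta-K_X-a_1-\dots-a_i$ is ample for all $0\leq i<k$ and all basic classes $a_1,\dots,a_i$. Then $\beta-a$ is $(k-1)$-positive for each basic class $a$.

\begin{proposition}\label{prop:loc}
Let $L_i=e^{\ell_i}$, $i=1,\dots,k$, be topological line bundles.
\begin{enumerate}
\item[(a)] The product $\langle\sS_{L_1}(t_1)\cdots\sS_{L_k}(t_k)\rangle$ is regular in each class.
\item[(b)] Let $v$ have rank $k$, and suppose $\beta:=c_1(v)-\sum\ell_i$ is $k$-positive. Then the component of class $v$ of
\begin{equation}\label{eq:Omega}
\sum_{j=1}^k\big\langle\sS_{L_1}(t_1)\cdots[\psi,\one_{L_j}](t_j)\cdots\sS_{L_k}(t_k)\big\rangle
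\end{equation}
is regular.
\end{enumerate}
\end{proposition}

Only the rank one part of $\psi$ enters \eqref{eq:Omega}. We denote the value at $t=0$ in (b) by $\Omega(L_1,\dots,L_k;v)$.

\begin{proof}
In (a) we also fix a class $v$ and define $\beta$ in the same way; there is nothing to prove unless $\beta$ is algebraic. We use case (V) for (a) and case (F) for (b). Take $V=\bigoplus\cL_i$ from Lemma \ref{lem:test}, put $u:=\sum L_i$, and restrict to the part of $\cQ(V)$ where $[Q]=v-u$. It is quasi-smooth, and a torus acts on it by scaling the $\cL_i$. The equivariant integral
\begin{equation}\label{eq:eqint}
\int_B\sigma^*f_*\Big(F\big(\textstyle\sum_iL_ie^{t_i}+Q\big)\cap[\cQ(V)]^{\vir}\Big)
\end{equation}
is a polynomial in $t$, because $f:\cQ(V)\to S$ is proper and invariant. We show that it equals the expression in the statement.

The fixed points are the sums $Q=\bigoplus Q_i\otimes\cL_i$ with $Q_i\subset\cO_C(C)$. So the fixed loci have the form $Z_S$, where $Z$ is a fixed locus for the untwisted trivial bundle. Thus $Q_i=I_{Z_i}(C_i)/\cO_X$, and $Z$ parametrizes curves $C_i$ of classes $\beta_i$ with subschemes $Z_i\subset C_i$ of lengths $n_i$. In case (F), we require $\sum C_i\in|\cO(\beta)|$. We apply Lemma \ref{lem:sigma} to each term of the localization formula. Put $\cE_i:=L_i\cdot\cI_i(C_i)$. The integrand becomes $F(\sum\cE_ie^{t_i})$, and by \eqref{eq:tan} the virtual normal bundle becomes
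\[
-\sum_{i\neq j}\sR(\cE_i-L_i,\cE_j)e^{t_j-t_i}.
\]
This is the factor in the definition of the product of states. In the fixed part of \eqref{eq:tan}, the $L_i$ cancel, and we find
\[
\Theta^\sigma=\epsilon+\sum_i\Big(R\Gamma(\cO_{C_i}(C_i))+T_{X^{[n_i]}}-\cO(C_i)^{[n_i]}\Big).
\]

This is the virtual tangent class of the following obstruction theory on $Z$, so the cycle in Lemma \ref{lem:sigma} is its virtual class. The conditions $Z_i\subset C_i$ are cut out by the tautological sections of the bundles $\cO(C_i)^{[n_i]}$, as in \cite{KT}. In case (V), the curves are parametrized by $\prod_i\Hilb_{\beta_i}$ with its usual obstruction theory. In case (F), some $j$ satisfies $\beta_jH>K_XH$. Then $R\Gamma(\cO(\beta-\sum_{i\neq j}C_i))$ is a two-term complex on $\prod_{i\neq j}\Hilb_{\beta_i}$, and the curves are parametrized by its projectivization.

Since $p_g>0$, polynomials in the K\"unneth components of $c_1(\cO(C_i))$ integrate to zero over $[\Hilb_{\beta_i}]^{\vir}$ unless this cycle has dimension zero \cite[Prop.~4.20]{DKO}. Therefore, for all $i$ in case (V), and for all $i\neq j$ in case (F), we may assume that $\beta_i$ is basic and treat $C_i$ as constant, at the cost of a factor $\SW(\beta_i)$. This gives the states $\sS_{L_i}$, and it proves (a).

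In case (F), the index $j$ of a non-zero term is unique. Conversely, any choice of basic classes $\beta_i$ for $i\neq j$ gives $\beta_jH>K_XH$. The curve $C_j$ moves in a projective space of dimension $\chi(e^{\beta_j})-1$, with hyperplane class $z$, and $\cE_j=\cI_jL_je^{\beta_j+z}$. Imposing $Z_j\subset C_j$ and integrating over this space amounts to taking $\Res_{z=0}$ against
\[
z^{-\chi(e^{\beta_j})}\Eu\big(\cO(\beta_j)^{[n_j]}e^z\big)=\Eu\big(\sR(L_j,\cI_jL_je^{\beta_j})e^z\big)^{-1}.
\]
This gives the state $[\psi,\one_{L_j}]$, and it proves (b).
\end{proof}

\subsection{Topological invariance}

We now replace the twisted bundle $G$ by a sum of topological line bundles.

\begin{proposition}\label{prop:top}
In Proposition \ref{prop:loc}(b), let $k=r\geq2$. Let $G$ be a twisted bundle, admissible for $v$, with $[G]=\sum L_i$. Then, for all $F\in\DD$,
\[
\phi_G(h^{p_g}F)=\Omega(L_1,\dots,L_r;v)(h^{p_g}F).
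\]
\end{proposition}

\begin{proof}
We use case (F) with $\cO(\beta):=(\det G)^{-1}$, and a test family as in Lemma \ref{lem:test} with $S$ affine. Put $u:=[G]$ and fix $[Q]=v-u$. For a twisted bundle $V$ of type $u$, put
\[
I(V):=\sigma^*f_*\big(F(u+Q)\cap[\cQ(V)]^{\vir}\big)\in H^*(B,\QQ).
\]
The class $rh$ is the pull-back of the hyperplane class $\zeta$ of $B$. For $V=G|_{\cC_S}$ we have $\cQ(V)=\cP(G)\times_BS$, and the virtual class is the flat pull-back of $[\cP(G)]^{\vir}$, by \eqref{eq:tan} and Siebert's formula. In view of \eqref{eq:eqint}, the two sides of the proposition are the values of $\int_B(\zeta/r)^{p_g}I(V)$ for $V=G|_{\cC_S}$ and for $V=\bigoplus\cL_i$. By \eqref{eq:bad}, a general linear subspace of codimension $p_g$ lies in $B^\circ$. It therefore suffices to show that $I(V)|_{B^\circ}$ is the same for any two bundles $V$ of type $u$.

Fix $n:=r+\dim\cC_S$. We claim that for all $m\gg0$, $V$ is a subbundle of $W:=\cL_1(mH)^{\oplus n}$ in such a way that $\cH(Q,W/V)$ is a vector bundle on $\cQ(W)$. Put $V_m:=V^\vee\otimes\cL_1(mH)$. Since $S$ is affine, for $m\gg0$ there is a finite-dimensional space $\Sigma$ of sections which generates $V_m$ and surjects onto $H^0(C_s,V_m)$ for all $s\in S$. General sections $y_1,\dots,y_n\in\Sigma$ generate $V_m$, so they define a subbundle $V\subset W$. For $Q\subset W(C_s)$, the dual of $H^1(\cH(Q,W/V))$ is contained in $H^0(C_s,W\otimes(W/V)^\vee\otimes\omega_{C_s})$. This is a sum of copies of the kernel of
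\begin{equation}\label{eq:inj}
H^0(\omega_{C_s})^{\oplus n}\to H^0(C_s,V_m\otimes\omega_{C_s}),\qquad(\alpha_i)\mapsto\textstyle\sum_i\alpha_iy_i.
\end{equation}
The pairs $(s,\alpha)$ with $\alpha\neq0$ form a family whose dimension is independent of $m$. If $\alpha_i\neq0$, then $\sum\alpha_iy_i=0$ imposes at least $\dim\alpha_iH^0(C_s,V_m)$ linear conditions on $y\in\Sigma^n$. This number tends to infinity with $m$, uniformly in $(s,\alpha)$. To see this, fix $m_0$ such that $V_{m_0}$ is globally generated, and take a section $y'$ of $V_{m_0}$ with $\alpha_iy'\neq0$. As $C_s$ has no embedded points, the support of $\alpha_iy'$ contains a curve. So the multiples of $\alpha_iy'$ by $H^0(X,\cO((m-m_0)H))$ span a space of dimension greater than $m-m_0$. We conclude that for $m\gg0$ and general $y$, the map \eqref{eq:inj} is injective for all $s$. This proves the claim.

There is an exact triangle $\cH(Q,V)\to\cH(Q,W)\to\cH(Q,W/V)$. It exhibits $\cQ(V)$ as the derived zero locus of a section of $\cH(Q,W/V)$ on $\cQ(W)$, which is quasi-smooth over $B^\circ$. Hence
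\[
I(V)|_{B^\circ}=\sigma^*f_*\Big(F(u+Q)\,c_{\mathrm{top}}\big(\cH(Q,W/V)\big)\cap[\cQ(W)|_{B^\circ}]^{\vir}\Big).
\]
Tensoring with $\cL_1(mH)^{-1}$ identifies the scheme $\cQ(W)$ with the base change to $S$ of the corresponding scheme for $\cO_X^{\oplus n}$, if we take the union over all classes $[Q]$ on both sides. So Lemma \ref{lem:sigma} applies. It shows that the right hand side depends on $V$ only through the type $ne^{\ell_1+mH}-u$ of $W/V$. Choosing the same $m$ for both bundles finishes the proof.
\end{proof}

\section{\texorpdfstring{$\PGL_r$--$\SL_r$}{PGLr--SLr} correspondence}

\subsection{Recursion in the rank}

We now convert \eqref{eq:Omega} into a recursion which lowers the rank by one. Its two sides involve twisted sheaves for different Brauer classes.

\begin{definition}\label{def:good}
Let $L_1,\dots,L_k$ be topological line bundles and let $v\in K(X)$ have rank $k$. We call $(L_1,\dots,L_k;v)$ \emph{good} if
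\begin{enumerate}
\item $c_1(v)-\sum_ic_1(L_i)$ is algebraic and $k$-positive;
\item $\chi(L_i,L_je^a)<0$ for all $i\neq j$ and all basic classes $a$;
\item $\chi(L_i,v)>p_g$ for all $i$;
\item $\Delta(L_i+\dots+L_k)\geq\Delta_{k-i+1}$ for all $i<k$.
\end{enumerate}
\end{definition}

For a sum of topological line bundles $L_J=\sum_{j\in J}L_j$, let $\sS_{L_J}$ be the value at $0$ of the product of the $\sS_{L_j}$. It exists by Proposition \ref{prop:loc}(a).

\begin{lemma}\label{lem:van}
Assume (2), and let $I,J\subset\{1,\dots,k\}$ be disjoint and non-empty. Then $\langle\one_{L_I}(t)\sS_{L_J}(0)\rangle$ and $\langle\sS_{L_J}(t)\one_{L_I}(0)\rangle$ are regular and vanish at $t=0$.
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset X\times X^{[n]}$ be the universal subscheme. For any $\ell\in H^2(X,\ZZ)$, the Chern classes of $\sR(\cO_X,\cO_{\mathcal Z}e^\ell)$ vanish in degrees above $n$. Indeed, we may pull back to a smooth projective variety $T$ dominating $X^{[n]}$, over which $\cO_{\mathcal Z}$ is filtered by line bundles $\lambda_i$ on the graphs of maps $x_i:T\to X$. There the Chern character is $\sum_{i=1}^ne^{c_1(\lambda_i)+x_i^*\ell}$. It follows from (2) that
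\[
\Eu\big(-\sR(L_i,\cI L_je^a)e^{t_j-t}\big)
\]
is a polynomial divisible by $t_j-t$. Hence $\langle\one_{L_I}(t)\prod_{j\in J}\sS_{L_j}(t_j)\rangle(F)$ is a polynomial in $t$ which vanishes at each $t=t_j$. Its coefficients are polynomials in the $t_j$, by Proposition \ref{prop:loc}(a) and Section \ref{sec:calc}. Putting all $t_j=0$ gives the first claim. The second follows by translation.
\end{proof}

\begin{theorem}\label{thm:rec}
Let $(L_1,\dots,L_k;v)$ be good and $L:=\sum L_i$. Then
\[
\Omega(L_1,\dots,L_k;v)=[\psi_v,\one_L].
\]
If $k\geq2$, then the following identity holds in class $v$:
\begin{equation}\label{eq:rec}
[\psi,\one_{L_1}]=-[\psi,\sS_{L_1}].
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=1$ there is nothing to prove. Let $k\geq2$ and $L':=L_2+\dots+L_k$. For each class $u=L_1e^a-n[\cO_{\mathrm{pt}}]$ occurring in $\sS_{L_1}$, the tuple $(L_2,\dots,L_k;v-u)$ is good, because $\chi(L_i,u)<0$ for $i\geq2$. Put $t_1=t$ and $t_2=\dots=t_k=0$ in \eqref{eq:Omega}. By Proposition \ref{prop:loc} and induction, we find that, in class $v$,
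\[
\Psi_t:=\big\langle[\psi,\one_{L_1}](t)\,\sS_{L'}(0)\big\rangle+\big\langle\sS_{L_1}(t)\,[\psi,\one_{L'}](0)\big\rangle
\]
is regular with $\Psi_0=\Omega:=\Omega(L_1,\dots,L_k;v)$. By \eqref{eq:leib},
\begin{align*}
\Psi_t={}&\big[\psi,\langle\one_{L_1}(t)\sS_{L'}(0)\rangle\big]+\big[\psi,\langle\sS_{L_1}(t)\one_{L'}(0)\rangle\big]\\
&-\big\langle[\psi,\sS_{L_1}](t)\,\one_{L'}(0)\big\rangle-\big\langle\one_{L_1}(t)\,[\psi,\sS_{L'}](0)\big\rangle.
\end{align*}
These sums are finite in class $v$, since there are finitely many basic classes and $\psi_u=0$ for $\vd(u)<0$. By Lemma \ref{lem:van}, the first line is regular and vanishes at $t=0$. So the second line is regular with value $\Omega$ at $t=0$. By (3), Lemma \ref{lem:two} applies to it. We obtain a linear form $\psi'$ on $\DD_0$ such that, in class $v$,
\[
-[\psi,\sS_{L_1}]=[\psi',\one_{L_1}],\qquad\Omega=[\psi',\one_L].
\]

It remains to show that $\psi'=\psi_v$. By (1), (4), and Lemma \ref{lem:G}, there is a $c$-stable twisted bundle $G$ with $[G]=L$. It is admissible for $v$ by (1) and (3). Put $n:=\chi(L,v)-1\geq p_g$. For $\sP\in\DD_0$, equation \eqref{eq:monic} and Propositions \ref{prop:top} and \ref{prop:psi} give
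\[
\psi'(\sP)=\Omega(h^n\sP)=\phi_G(h^n\sP)=\psi_v(\sP).\qedhere
\]
\end{proof}

\subsection{Main results}\label{sec:main}

We have $b^+(X)=2p_g+1\geq3$. Since $K_X^2\leq9\chi(\cO_X)$, we also have
\[
h^{1,1}(X)=10\chi(\cO_X)-K_X^2+b_1(X)\geq\chi(\cO_X)+b_1(X)\geq2.
\]
So $b^-(X)\geq1$, and there are classes $\eta$ satisfying \eqref{eq:eta}.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We may assume $H$ is very ample. Write $\eta=\lambda H+\eta_0$ in $H^2(X,\QQ)$, with $\eta_0H=0$. By \eqref{eq:eta}, we have $\lambda>0$ and $\eta_0^2<0$. Let $2\leq k\leq r$, and consider the rank $k$ classes
\[
v'=ve^{m\eta}-\sum_{i=1}^{r-k}\big(e^{a_i}-n_i[\cO_{\mathrm{pt}}]\big),\qquad a_i\text{ basic},\quad n_i\geq0.
\]
We claim that, for $m\gg0$, each such $v'$ is part of a good tuple with $L_1=\cO_X$.

Put $b_j:=2r(j-1)/(k(k-1))$ for $j=1,\dots,k$. These numbers are distinct, lie in $[0,2r/k]$, and have sum $r$. We can therefore choose integral classes $\ell_j=mb_j\eta_0+O(1)$ with
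\[
\ell_1=0,\qquad\sum_j\ell_j=\xi+rm\eta-\lfloor rm\lambda\rfloor H.
\]
Let $L_j:=e^{\ell_j}$. Then $c_1(v')-\sum\ell_j=\lfloor rm\lambda\rfloor H-\sum a_i$, so condition (1) of Definition \ref{def:good} holds for $m\gg0$. Conditions (2) and (4) follow from
\[
\chi(L_i,L_je^a)=\tfrac12m^2(b_i-b_j)^2\eta_0^2+O(m),\qquad\Delta(L_J)=-\sum_{i<j\text{ in }J}(\ell_i-\ell_j)^2.
\]
Finally, Riemann-Roch gives
\[
\chi(L_j,v')=\tfrac12m^2\big(r\eta^2+b_j(kb_j-2r)\eta_0^2\big)+\sum_in_i+O(m)\geq\tfrac12rm^2\eta^2+O(m),
\]
where the error term is independent of the $n_i$. This gives (3) and proves the claim.

Evaluate \eqref{eq:rec} on $h^{\chi(v')-1}\sP$ for $\sP\in\DD_0$. By \eqref{eq:monic} we obtain
\begin{align*}
\psi_{v'}(\sP)=-\sum_{a,n}\SW(a)\Res_{z=0}\int_{X^{[n]}}\psi_{v''}\Big(&\sP(\cI e^a+\EE e^z)\,\Big(\frac{k-1}{k}z\Big)^{\chi(v')-1}c_n\big(\cO(a)^{[n]}\big)\\
&\cdot\Eu\big(\sR(\cI e^a-1,\EE)e^z+\sR(\EE,\cI e^a)e^{-z}\big)\Big).
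\end{align*}
Here $v''=v'-e^a+n[\cO_{\mathrm{pt}}]$, and $\EE$ is its universal class, normalized by $h=0$. We apply this formula for $k=r,r-1,\dots,2$, and end with an integral over $X^{[n_r]}$. In the $i$th step we have $k=r-i+1$ and $\chi(v')=\chi_i$, and we substitute $t_i=\frac{k-1}{k}z$. After normalizing the sum $\cI e^a+\EE e^z$ by $h=0$, its two summands have weights $-t_i$ and $t_i/(r-i)$. This produces the weights $s_j$. The changes of variables contribute $\prod_{k=2}^r\frac{k}{k-1}=r$, and we arrive at \eqref{eq:M}. Thus $\psi_v(\sP)=\psi_{ve^{m\eta}}(\sP)=\sM(ve^{m\eta};\sP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The surfaces have the same signature and the same $K^2$, hence the same Euler number. The recursion of Ellingsrud-G\"ottsche-Lehn \cite{EGL}, in its version for products of Hilbert schemes \cite[Sect.~5]{GNY1}, turns each integral in \eqref{eq:M} into an integral over a power of $X$. The new integrand is a universal polynomial in the diagonals and in the pull-backs of the $a_i$, of the classes $\gamma$ in $\sP$, and of the Chern classes of $X$. The Hodge types of the $a_i$ and $\gamma$ play no role in this recursion. For even $\sP$, each integral thus only depends on the $n_i$, the Euler number, and the intersection numbers of $K_X$, the $a_i$, and the $\gamma$. Therefore, for $v=(r,\xi,c_2)$ and $v'=(r,\xi',c_2)$,
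\[
\sM(ve^{m\eta};\sP)=\sM(v'e^{m\varphi(\eta)};\varphi\sP)
\]
whenever $\eta$ and $\varphi(\eta)$ are integral.

Let $H'$ be ample on $X'$, and put $H'':=\varphi^{-1}(H')$. By Theorem \ref{thm:main1}, it suffices to find a rational $\eta$ satisfying \eqref{eq:eta} for both $H$ and $H''$. For this, it suffices to find a real class $\eta_1$ with $\eta_1^2=0$, $\eta_1H>0$, and $\eta_1H''>0$, since we can then take a nearby rational class of positive square. Write $H''=bH+y$ with $y\in H^\perp$. We look for $\eta_1=H+x$ with $x\in H^\perp$ and $x^2=-H^2$. The form on $H^\perp$ is non-degenerate and indefinite. So if $y\neq0$, the function $x\mapsto xy$ is unbounded above on this quadric, and a suitable $x$ exists. If $y=0$ and $b>0$, any $x$ will do.

In the remaining case, $H''$ is a negative multiple of $H$. Then $K_XH=0$, because $K_XH\geq0$ and $K_{X'}H'\geq0$. So $X$ is a K3 or abelian surface, and $0$ is its only basic class. Choose an isometry $g$ of $H^2(X,\ZZ)$ which does not preserve the line through $H$, for instance the reflection in a $(-2)$-class not orthogonal to $H$. The case already treated applies to $g$ and to $\varphi g^{-1}$, which gives the result for $\varphi$.

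The statement on $\SL_r$ invariants follows from Proposition \ref{prop:stable} and Section \ref{sec:tw}.
\end{proof}

\subsection{Application to a fixed surface}

\begin{proof}[Proof of Corollary \ref{cor:same}]
The lattice $\Lambda^\perp$ contains the transcendental lattice. So it has rank at least 2, and its form is non-zero. For $y\in\Lambda^\perp\otimes\QQ$ with $y^2\neq0$, the reflection $s_y$ preserves $K_X$ and $\SW$.

We first show that $\sZ^{\PGL_r,s_y\sP}_{X,w'}=\sZ^{\PGL_r,\sP}_{X,w'}$ for all such $y$. Each coefficient of the difference is a rational function of $y$. By Theorem \ref{thm:main2}, it vanishes whenever $y$ is orthogonal to some lift of $w'$. As the lift varies, we obtain infinitely many hyperplanes in $\Lambda^\perp\otimes\QQ$. Hence the difference vanishes identically.

Choose lifts $\xi,\xi'$ of $w,w'$. Since $H^2(X,\ZZ)$ is unimodular and $\Lambda$ is primitive, the map $H^2(X,\ZZ)\to\Lambda^\vee$ is surjective. So we can change $\xi'$ to arrange that $d:=\xi'-\xi$ lies in $\Lambda^\perp$. As $d$ has order $r$ modulo $r$, the primitive vectors in $d+r\Lambda^\perp$ are Zariski dense. After changing $\xi'$ again, $d$ is primitive and $d^2\neq0$.

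By Wu's formula $d^2\equiv dK_X=0\bmod 2$, so $\xi'^2-\xi^2$ is even. The second congruence in the hypothesis then gives $\xi'^2-\xi^2=2rn$ for some $n\in\ZZ$. Choose $x\in H^2(X,\ZZ)$ with $xd=-n$, and add $rx$ to both $\xi$ and $\xi'$. Now $\xi^2=\xi'^2$, and therefore $s_d(\xi)=\xi'$. Theorem \ref{thm:main2} and the first step give
\[
\sZ^{\PGL_r,\sP}_{X,w}(q)=\sZ^{\PGL_r,s_d\sP}_{X,w'}(q)=\sZ^{\PGL_r,\sP}_{X,w'}(q).\qedhere
\]
\end{proof}

\end{document}
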